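\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[The gap between the sizes of minimal generating sets]{The gap between the sizes of minimal generating sets of a finite group}
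\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d(G)$ and $m(G)$ be the smallest and largest sizes of a minimal generating set of a finite group $G$. Apisa and Klopsch classified the groups with $m(G)=d(G)$ and asked for a characterization of those with $m(G)-d(G)\le c$. We determine $m(G)-d(G)$ for every finite group, up to an absolute constant factor, in terms of its chief factors. The main step is the bound $m(S)\le\omega(f)+O(r)$ for a simple group $S$ of Lie type of rank $r$ over $\F_{p^f}$. We also prove that $m(G)=O(\sum_p d(G_p))$, where $G_p$ is a Sylow $p$-subgroup. These bounds replace the exponent $10$ in two theorems of Harper by the optimal exponent $1$.
\end{abstract}

\maketitle

\section{Introduction}

A generating set of a finite group $G$ is \emph{minimal} if no proper subset generates $G$. Write $d(G)$ and $m(G)$ for the smallest and largest sizes of such a set. Let $a(G)$ be the number of complemented abelian factors in a chief series of $G$, and let $\omega(f)$ be the number of distinct prime divisors of $f$.

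\subsection*{Previous results}
Call a group \emph{scalar} if it has the form $F^\delta\rtimes C$, where $F$ is a finite field, $\delta\ge1$, and $C\le F^\times$ generates the field $F$ and acts by multiplication. We allow $C=1$ and $F=\F_p$. Apisa and Klopsch \cite{AK} proved that a nontrivial group $G$ has $m(G)=d(G)$ if and only if $G/\Phi(G)$ is scalar with $C$ trivial or of prime-power order. In particular such a group is soluble. They posed the problem of characterizing the groups with $m(G)-d(G)\le c$.

Lucchini and Spiga \cite{LS} described the structure of the groups with $m(G)-d(G)=1$. We know of no characterization for $c\ge2$. Lucchini \cite{L1,L2} proved that $m(G)=a(G)$ for soluble $G$, and studied the contribution of a non-abelian chief factor to $m(G)$, which is always at least $2$.

Since $d(S)=2$ for non-abelian simple groups $S$, the problem includes that of estimating $m(S)$. The best general bound is due to Harper \cite{Ha}: an almost simple group $X$ of Lie type of rank $r$ over $\F_{p^f}$ satisfies $m(X)\le10^5(r+\omega(f))^{10}$. His lower bound for simple groups is linear in $r+\omega(f)$. He deduced that $m(G)\le10^{10}(\sum_p d(G_p))^{10}$ for all $G$, where $G_p$ is a Sylow $p$-subgroup. This proved a conjecture of Lucchini, Moscatiello and Spiga \cite{LMS}.

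\subsection*{New results}
Let $A$ be a non-abelian chief factor of $G$, and let $S$ be one of its simple direct factors. Put
\[
\rho(A)=\begin{cases}
n&\text{if }S\cong\Alt(n),\\
r+\omega(f)&\text{if $S$ is of Lie type of rank $r$ over }\F_{p^f},\\
1&\text{if $S$ is sporadic or the Tits group.}
\end{cases}
\]
Rank always means the rank of the ambient algebraic group. For the finitely many groups with several descriptions, choose any one.

Let $U$ be the stabilizer of $S$ in $G$, and let $\psi\colon U\to\Out(S)$ be given by conjugation. Define $\tau(A)$ to be the largest $t\ge1$ for which there are subgroups $W_1,\dots,W_t$ of $G$ such that
\begin{itemize}
\item $W_1\cap\dots\cap W_t=U$, and no nonempty proper subfamily has intersection $U$;
\item $\psi$ extends to a homomorphism $\gen{W_1,\dots,W_t}\to\Out(S)$.
\end{itemize}
Finally, summing over the non-abelian factors of a chief series, set
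\[
\kappa(G)=\bigl(a(G)-d(G/G'')\bigr)+\sum_A\bigl(\rho(A)+\tau(A)\bigr).
\]
This does not depend on the series, and the first bracket is non-negative. For $G\neq1$, the number $d(G/G'')$ is the largest value of $d(Q)$ over the scalar quotients $Q=F^\delta\rtimes C$ of $G$. Here $d(Q)=\delta$ if $C=1$, and $d(Q)=\delta+1$ otherwise (see Section~\ref{s:gap}). So the first bracket counts, to within $1$, the complemented abelian chief factors outside the socle of an optimal scalar quotient.

\begin{mainthm}\label{A}
There is an absolute constant $C_1$ such that every finite group $G$ satisfies
\[
\tfrac1{21}\,\kappa(G)\le m(G)-d(G)\le C_1\,\kappa(G).
\]
\end{mainthm}

Thus $m-d$ is bounded on a class of finite groups if and only if $\kappa$ is. The groups of Apisa and Klopsch are those with $\kappa=0$. The term $\tau$ cannot be omitted: for the regular wreath product $\Alt(5)\wr(\mathbb Z/2)^t$, the first bracket is $0$, $\rho=5$ and $\tau=t$.

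When $d(G)$ is large compared with the gap, there is an exact statement.

\begin{mainthm}\label{B}
If $m(G)-d(G)=c$ and $d(G)\ge c+2$, then $d(G)=d(G/G'')$. Hence $G$ has a scalar quotient $Q$ with $d(Q)=d(G)$, and $\Soc(Q)$ accounts for all but at most $c+1$ of the non-Frattini chief factors of $G$. Moreover, every finite group $G$ satisfies
\[
\tfrac13\bigl(m(G)-d(G/G'')\bigr)\le m(G)-d(G)\le m(G)-d(G/G'').
\]
The constant $\frac13$ is best possible, and so is the threshold $c+2$ for every $c\ge1$.
\end{mainthm}

Most of the work for Theorem~\ref{A} lies in the next result.

\begin{mainthm}\label{C}
There is an absolute constant $C_2$ such that every finite simple group $S$ of Lie type of rank $r$ over $\F_{p^f}$ satisfies $m(S)\le\omega(f)+C_2r$, and every almost simple group $X$ with socle $S$ satisfies $m(X)\le2\omega(f)+C_2r$.
\end{mainthm}

\begin{mainthm}\label{D}
There is an absolute constant $C_3$ such that every finite group $G$ satisfies $m(G)\le C_3\sum_p d(G_p)$.
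\end{mainthm}

Both are optimal up to constant factors, by Proposition~\ref{p:weight} and by the example of $p$-groups. We do not compute the $C_i$. Nor do we list the groups for each individual $c$, which would require the exact value of $m(S)$ for every simple group. The proofs use the classification of finite simple groups.

\subsection*{Conventions}
All implied constants are absolute, and logarithms are to base $2$. The length of a chain is its number of strict inclusions, and $\ell(G)$ is the largest length of a subgroup chain in $G$. We use $\ell(G)\le\log|G|$, $\ell(G)=\ell(N)+\ell(G/N)$ for $N\trianglelefteq G$, and $\ell(\Sym(t))\le3t/2$; see \cite{CST}.

\section{Minimal generating sets of linear groups}

Let $k=\overline{\F}_p$, let $V=k^n$ with $n\ge2$, and let $\M=\End(V)$, so that $\PGL(V)$ is the group of $k$-algebra automorphisms of $\M$. Subalgebras always contain $1$. For a finite group $H\le\PGL(V)$, let $\tilde H$ be its preimage in $\SL(V)$, and let $k[H]$ be the span of $\tilde H$.

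We call $H$ \emph{primitive} if it is irreducible and normalizes no commutative subalgebra other than $k$. We call $H$ \emph{rigid} if it normalizes no subalgebra other than $k$ and $\M$. Rigid groups are primitive, and both properties pass to overgroups.

Let $\varphi$ raise matrix entries to the $p$th power, and put $\Gamma=\PGL_n(k)\rtimes\gen\varphi$. For finite $H$, let $e(H)$ be the positive generator of the image of $C_\Gamma(H)$ in $\Gamma/\PGL_n(k)=\mathbb Z$.

\begin{theorem}\label{t:rigid}
If $G\le\PGL_n(k)$ is finite and rigid, then $m(G)\le\omega(e(G))+O(n)$.
\end{theorem}

From a generating set of $G$ we shall select elements generating first an irreducible group, then a primitive group, then a rigid group, and then a rigid group with the same value of $e$ as $G$. Above this last group all subgroup chains are short. The first selection is provided by a theorem of Blumenthal and First \cite[Theorem 1.1]{BF}, which corrects a result of Laffey:
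\begin{equation}\label{e:BF}
\text{every generating set of the algebra $\M$ has a generating subset of size at most $2n-1$.}
\end{equation}

\subsection{Invariant subalgebras}
Let $H$ be irreducible and let $B$ be an $H$-invariant subalgebra. Then $\operatorname{rad}(B)V$ is a proper invariant subspace, so $B$ is semisimple, and $H$ permutes its simple components transitively. Thus $B\cong M_a(k)^t$, and all simple $B$-modules have the same multiplicity $b$ in $V$. We have $n=abt$ and $\dim B=na/b$. If $B\le B_1$ are both invariant, then $a\mid a_1$. Passing to commutants gives $b_1\mid b$. So $\dim B$ divides $\dim B_1$, and
\begin{equation}\label{e:chain}
\text{every chain of $H$-invariant subalgebras has length at most }2\log n.
\end{equation}

Suppose that $H$ is primitive. Then $t=1$, so $V=U\otimes U'$ with $B=\End(U)\otimes1$. The images of $H$ in $\PGL(U)$ and $\PGL(U')$ are again primitive. If $N\trianglelefteq H$, then $k[N]$ is invariant and hence simple. So $V$ is \emph{isotypic} for $\tilde N$, that is, a direct sum of copies of one irreducible module. If $N$ is a direct product of non-abelian simple groups, it follows that $V$ is isotypic for the universal cover of each factor.

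\begin{lemma}\label{l:span}
Let $J\subseteq Y$ be finite subsets of $\PGL(V)$. For $y\in J$, let $B_y$ be a subalgebra normalized by $Y\setminus\{y\}$. For $I\subseteq J$, let $B_I$ be generated by the $B_y$ with $y\in I$, where $B_\emptyset=k$. Suppose that every chain among the $B_I$ has length at most $h$. Then $Y$ normalizes $B_I$ for some $I\subseteq J$ with $|J\setminus I|\le h^2$.
\end{lemma}

\begin{proof}
Choose $J_0\subseteq J$ with $|J_0|\le h$ and $B_{J_0}=B_J$. Every $y\in Y$ lies outside $J_0$ or outside $J\setminus J_0$. So if $B_{J\setminus J_0}=B_J$, then $Y$ normalizes $B_J$. Otherwise replace $J$ by $J\setminus J_0$ and repeat. Each replacement strictly decreases $B_J$, so there are at most $h$ of them.
\end{proof}

\begin{lemma}\label{l:comm}
Let $K\le\PGL(V)$ be finite and irreducible. If $\M$ is generated by $K$-invariant commutative subalgebras, then $\ell(K)\le6n$.
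\end{lemma}

\begin{proof}
These subalgebras are semisimple, so $K$ acts faithfully on the set $\Omega$ of their primitive idempotents. Put $C_0=\tilde K$. While $C_j$ has an orbit on $\Omega$ of size $t_j\ge2$, let $C_{j+1}$ be the kernel of its action on that orbit. The process ends with a group of scalars, so $\ell(K)\le\frac32\sum_jt_j$.

Each $C_j$ is subnormal in $\tilde K$, and hence completely reducible. For a completely reducible group $C\le\GL(V)$, put
\[
\Psi(C)=\sum_X(\dim X-m_X),
\]
where $X$ runs over the distinct irreducible constituents of $V$ and $m_X$ is the multiplicity of $X$. Since $|\Psi(C)|\le n$, it suffices to prove that $\Psi(C)-\Psi(D)\ge t/2$, where $C=C_j$, $D=C_{j+1}$ and $t=t_j$.

Write $V=\bigoplus_\theta V_\theta$ according to the $C$-orbits $\theta$ of irreducible $D$-constituents. Let $\mathcal X$ be the set of irreducible $C$-constituents of $V_\theta$, and let $x_X$ be the composition length of $X\in\mathcal X$ as a $D$-module. By Clifford's theorem, $x_X\ge|\theta|$. If the modules in $\theta$ have dimension $b$, then the contribution of $V_\theta$ to $\Psi(C)-\Psi(D)$ is
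\[
b\Bigl(\sum_{X\in\mathcal X}x_X-|\theta|\Bigr)+\sum_{X\in\mathcal X}m_X(x_X-1)
\ \ge\ |\mathcal X|-1+\sum_{X\in\mathcal X}m_X(x_X-1).
\]
Call the right side $R(V_\theta)$. It is non-negative, and it does not increase when $V_\theta$ is replaced by a nonzero $C$-submodule.

The chosen orbit consists of orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_t$. They commute with $D$, so they preserve each $V_\theta$. Choose $\theta$ with $\varepsilon_1V_\theta\ne0$, and let $l$ be the $D$-length of $\varepsilon_1V_\theta$. The $C$-submodule $W=\bigoplus_i\varepsilon_iV_\theta$ has $D$-length $tl$. We show that $R(W)\ge t/2$, now taking multiplicities in $W$.

Let $s$ be the number of distinct constituents $X$ of $W$ with $x_X=1$. Each of them has
\[
m_X=\dim\Hom_C(W,X)\le\dim\Hom_D(\varepsilon_1V_\theta,X)\le l.
\]
If $s\ge t$, then $R(W)\ge t-1\ge t/2$. If $s<t$, then $\sum_{x_X\ge2}m_Xx_X\ge(t-s)l>0$. So $W$ has at least $s+1$ distinct constituents, and $R(W)\ge s+(t-s)/2\ge t/2$.
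\end{proof}

\subsection{Representations of simple groups}
Let $\mathrm{Lie}(p)$ consist of the simple groups $T=\mathbf T_\sigma/Z(\mathbf T_\sigma)$, where $\mathbf T$ is a simply connected simple algebraic group over $k$ and $\sigma$ is a Steinberg endomorphism. We omit the finitely many groups with an exceptional Schur multiplier, so that $\mathbf T_\sigma$ is the universal cover $\hat T$ of $T$.

Let $T$ be any non-abelian simple group, and let $W$ be a nontrivial irreducible $k\hat T$-module of dimension $w$. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $T\notin\mathrm{Lie}(p)$, then $\ell(\Aut T)=O(w)$. Indeed, if $T=\Alt(s)$ with $s\ge9$, then $w\ge s-2$. If $T$ has rank $r$ over $\F_q$ with $p\nmid q$, then $r\log q=O(\log w)$ by the Landazuri--Seitz bounds, so $\log|\Aut T|=O(\log^2w)$. See \cite[5.3.7, 5.3.9]{KL}. The remaining groups have bounded order.
\item[(F2)] If $T\in\mathrm{Lie}(p)$ has rank $r$, then $r<w$. Moreover, $r=O(\sqrt w)$ or $w\in\{r+1,2r,2r+1\}$. See \cite[5.4.11, 5.4.13]{KL}.
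\item[(F3)] Let $T\in\mathrm{Lie}(p)$ be defined over $\F_{p^g}$, and let $e\ge1$ be least such that $W$ is isomorphic to its Frobenius twist $W^{(p^e)}$. Then $e\mid6g$ and $2^{g/e}\le w$. See \cite[5.4.6, 5.4.7]{KL}.
\end{enumerate}

\begin{lemma}\label{l:tensor}
Let $T\in\mathrm{Lie}(p)$ be defined over $\F_{p^g}$ with $p^g>9$, and let $W$ be an irreducible $k\hat T$-module. Suppose that $U_1,U_2$ are irreducible $k\hat T$-modules and $U_1\otimes U_2$ is a direct sum of copies of $W$. Then $U_1\otimes U_2\cong W$. Up to isomorphism there are at most $\dim W$ such pairs $(U_1,U_2)$.
\end{lemma}

\begin{proof}
Fix a $\sigma$-stable maximal torus $\mathbf H$ in a $\sigma$-stable Borel subgroup $\mathbf{UH}$ of $\mathbf T$, and let $\Lambda$ be the weight lattice. On $\Lambda\otimes\mathbb R$ we have $\sigma=q\iota$, where $\iota$ is an isometry of finite order preserving the dominant chamber and $q\ge p^{g/2}>3$.

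There are powers $q_\alpha$ of $p$ such that $\sigma$ maps the set of fundamental weights $\{\varpi_\alpha\}$ onto $\{q_\alpha\varpi_\alpha\}$. Call $\sum c_\alpha\varpi_\alpha$ \emph{restricted} if $0\le c_\alpha<q_\alpha$ for all simple roots $\alpha$. By \cite[Theorem 13.3]{St}, the modules $L(\lambda)$ with $\lambda$ restricted give each irreducible $k\hat T$-module exactly once. In each of them, the fixed space of $\mathbf U_\sigma$ is the highest weight line \cite{Cu}.

Write $U_1=L(\lambda)$, $U_2=L(\mu)$ and $W=L(\nu)$, with restricted weights. Expand $\lambda=\sum_ip^i\lambda_i$, where $\lambda_i=\sum_\alpha\lambda_{\alpha,i}\varpi_\alpha$ and $0\le\lambda_{\alpha,i}<p$. Put $\supp\lambda=\{(\alpha,i):\lambda_{\alpha,i}\ne0\}$, and do the same for $\mu$ and $\nu$. Steinberg's tensor product theorem gives $L(\lambda)=\bigotimes_iL(\lambda_i)^{(p^i)}$.

Suppose that $(\alpha,i)\in\supp\lambda\cap\supp\mu$. Let $v,v'$ be highest weight vectors of $L(\lambda_i)$ and $L(\mu_i)$, and let $e_\alpha,f_\alpha$ be Chevalley generators. The vector
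\[
\mu_{\alpha,i}\,(f_\alpha v)\otimes v'-\lambda_{\alpha,i}\,v\otimes(f_\alpha v')
\]
is nonzero and is killed by $e_\alpha$. The only weight above its own is $\lambda_i+\mu_i$, so it is fixed by $\mathbf U$. Hence $U_1\otimes U_2$ has $\mathbf U$-fixed vectors of weights $\lambda+\mu$ and $\lambda+\mu-p^i\alpha$. But $\mathbf H_\sigma$ acts by scalars on the $\mathbf U_\sigma$-fixed space of a direct sum of copies of $W$. So $\alpha$ is trivial on $\mathbf H_\sigma$, which means that $\alpha=(\sigma-1)\xi$ for some $\xi\in\Lambda$ \cite[Proposition 3.2.3]{Ca}. Some long root $\gamma$ has $\gen{\xi,\gamma^\vee}\ne0$, and therefore
\[
\|\alpha\|\le\|\gamma\|\le2\|\xi\|<(q-1)\|\xi\|\le\|(\sigma-1)\xi\|=\|\alpha\|.
\]
This contradiction shows that the supports are disjoint. Thus $\lambda+\mu$ is restricted. Since $L(\lambda+\mu)$ is a composition factor of $U_1\otimes U_2$, we get $\nu=\lambda+\mu$.

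Let $\hgt$ be an $\iota$-invariant linear form that is positive on the simple roots. We claim that, for every dominant weight $\eta$, the restricted weights $\eta'$ of the $\hat T$-composition factors of $L(\eta)$ satisfy $\hgt\eta'\le\hgt\eta$. This is clear if $\eta$ is restricted. Otherwise write $\eta=\eta_0+\sigma\eta_1$, with $\eta_0$ restricted and $\eta_1\ne0$ dominant. Then $L(\eta)$ is a composition factor of $L(\eta_0)\otimes L(\eta_1)^\sigma$, which agrees on $\hat T$ with $L(\eta_0)\otimes L(\eta_1)$. As $\hgt(\eta_0+\eta_1)<\hgt\eta$, the claim follows by induction.

Any further $\mathbf T$-composition factor of $U_1\otimes U_2$ has highest weight strictly below $\nu$. By the claim it cannot involve $W$, so there is none. Hence $U_1\otimes U_2\cong W$.

Finally, $(\lambda,\mu)$ is determined by the subset $\supp\lambda$ of $\supp\nu$. If $\nu_i$ has $s$ nonzero coefficients, its stabilizer in the Weyl group is a parabolic subgroup omitting $s$ simple reflections, and so has index at least $2^s$. Thus $\dim L(\nu_i)\ge2^s$, and $\dim W\ge2^{|\supp\nu|}$.
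\end{proof}

\subsection{Subgroup chains}
A \emph{large factor} of a finite group $H\le\PGL(V)$ is a direct factor $T\in\mathrm{Lie}(p)$ of $\Soc(H)$, of rank $r$ over $\F_{p^g}$, such that $p^g>9$ or $r\ge\sqrt n$.

\begin{lemma}\label{l:small}
If $H$ is primitive and has no large factor, then $\ell(H)=O(n)$.
\end{lemma}

\begin{proof}
Write $N=\Soc(H)=A\times T_1\times\dots\times T_s$, with $A$ abelian and the $T_i$ non-abelian simple. By primitivity, $Z(\tilde A)$ consists of scalars. So taking commutators of lifts gives an injection $A\to\Hom(A,k^\times)$, which must be bijective. Lifts of distinct elements of $A$ are eigenvectors for conjugation by $A$, with distinct characters. Hence $|A|\le n^2$.

Commutators also give a homomorphism $C_H(N)\to\Hom(N,k^\times)=\Hom(A,k^\times)$. Its kernel is normal in $H$ and meets $N$ trivially, so it is trivial. Thus $C_H(N)=A$, and
\[
\ell(H)\le\ell(A)+\ell(\Aut A)+\ell(\Sym(s))+\sum_i\ell(\Aut T_i).
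\]

The module $V$ is isotypic for $\hat T_1\times\dots\times\hat T_s$. Its irreducible constituent is a tensor product of nontrivial modules of dimensions $w_i$, with $\prod w_i\le n$. So $s\le\log n$, and the first three terms are $O(\log^2n)$. By (F1), the $T_i\notin\mathrm{Lie}(p)$ contribute $O(\sum w_i)=O(n)$.

Each remaining $T_i$ is defined over a field of order at most $9$ and has rank $r_i<\sqrt n$. It contributes $O(r_i^2)$. Since $\prod r_i\le n$ by (F2), at most three $r_i$ exceed $n^{1/4}$. Hence $\sum r_i^2\le3n+\sqrt n\log n=O(n)$.
\end{proof}

\begin{lemma}\label{l:top}
A chain $K_0<K_1<\dots<K_s$ of finite rigid groups, all with the same value $e=e(K_j)$, has length $s=O(n)$.
\end{lemma}

\begin{proof}
Let $K$ be a term and let $N$ be a minimal normal subgroup of $K$. Rigidity gives $k[N]=\M$, so $C_{\PGL(V)}(N)$ embeds in $\Hom(N,k^\times)$. This centralizer is therefore $N$ if $N$ is abelian, and trivial otherwise. In both cases $N=\Soc(K)$. Since $\ell(K_j)\ge j$, Lemma~\ref{l:small} allows us to discard the first $O(n)$ terms and assume that $N\cong T^t$ with $T\in\mathrm{Lie}(p)$. Let $T$ have rank $r$ over $\F_{p^g}$.

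As $K$ permutes the simple factors transitively, we may identify them with $T$ so that $V=W\otimes\dots\otimes W$ as a $\hat T^t$-module. We have $[C_\Gamma(N),K]\le C_{\PGL(V)}(N)=1$, so $e(N)=e(K)=e$. Projectively equivalent representations of a perfect group are equivalent. Hence $e$ is the least positive integer with $W^{(p^e)}\cong W$. By (F3), $6g/e$ is an integer not exceeding $6\log n$.

There are at most $\log n$ choices for $t$. Each determines $\dim W$, and so leaves $O(\sqrt n)$ choices for the Lie type of $T$, by (F2). There are $O(\log n)$ choices for $g$. So the socles in the chain have $O(\sqrt n\log^2n)$ isomorphism types.

The Frobenius map induces a cyclic subgroup of $\Out(T)$ of order at most $3g$ and index $O(r)$ \cite[Theorem 2.5.12]{GLS}. The stabilizer of $W$ in this subgroup has order at most $3g/e\le3\log n$. So the stabilizer $\Out(T)_W$ has order $O(n\log n)$. Since $|K:N|\le t!\,|\Out(T)_W|^t$, we get $\log|K:N|=O(\log^2n)$. Orders at least double along the chain, so each isomorphism type of socle occurs $O(\log^2n)$ times. Altogether $s=O(n)+O(\sqrt n\log^4n)=O(n)$.
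\end{proof}

\subsection{Proof of Theorem~\ref{t:rigid}}
Let $Y$ generate $G$. We find a generating subset of the required size. By Burnside's theorem and \eqref{e:BF}, some $Y_0\subseteq Y$ with $|Y_0|<2n$ generates an irreducible group.

\smallskip
\emph{Step 1: a primitive subgroup.}
Choose $Y_1$ minimal such that $Y_0\subseteq Y_1\subseteq Y$ and $\gen{Y_1}$ is primitive. Put $J=Y_1\setminus Y_0$. For each $y\in J$ there is a commutative subalgebra $B_y$ normalized by $Y_1\setminus\{y\}$ but not by $y$. By \eqref{e:chain} and Lemma~\ref{l:span}, there is $I\subseteq J$ with $|J\setminus I|\le4\log^2n$ such that $Y_1$ normalizes $B_I$. By primitivity, $B_I=\End(U)\otimes1$ for some tensor factor $U$ of $V$.

Choose $I_0\subseteq I$ with $|I_0|\le2\log n$ and $B_{I_0}=B_I$. Let $K$ be the image of $\gen{Y_1\setminus I_0}$ in $\PGL(U)$. It is irreducible and normalizes each $B_y$ with $y\in I_0$. So $\ell(K)\le6n$, by Lemma~\ref{l:comm}. Each $y\in I\setminus I_0$ moves the subalgebra $B_y\le B_I$, while the other generators normalize it. Adjoining these elements one at a time therefore gives a strictly increasing chain in $K$. Hence $|I\setminus I_0|\le6n$, and $|Y_1|=O(n)$.

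\smallskip
\emph{Step 2: a rigid subgroup.}
Adjoin elements of $Y$ to $Y_1$ one at a time, each enlarging the group generated. By Lemma~\ref{l:small}, we reach a set $Y_2$ of size $O(n)$ such that $H=\gen{Y_2}$ either equals $G$ or has a large factor $T$. We may assume the latter. Then $V$ is a direct sum of copies of an irreducible $\hat T$-module $W$, of dimension $w\ge2$. Put $E=k[T]\cong M_w(k)$, and let $E'\cong M_{n/w}(k)$ be its commutant.

Let $B=\End(U)\otimes1$ be any $H$-invariant subalgebra, where $V=U\otimes U'$. Both $U$ and $U'$ are isotypic for $\hat T$. Write $U=U_1\otimes X_1$ and $U'=U_2\otimes X_2$, where $\hat T$ acts irreducibly on $U_i$ and trivially on $X_i$. Then $U_1\otimes U_2$ is a direct sum of copies of $W$.

In fact $U_1\otimes U_2\cong W$, and there are at most $w$ possibilities for $(U_1,U_2)$. If $p^g>9$, this is Lemma~\ref{l:tensor}. If $r\ge\sqrt n$, it holds because one of the $U_i$ is trivial, by (F2). Consequently
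\[
E=\End(U_1\otimes U_2),\qquad E'=\End(X_1\otimes X_2),\qquad B\cap E=\End(U_1).
\]
The algebra $A=B\cap E$ consists of the images of those elements of the group algebra $k\hat T$ that act on $U_1\otimes U_2$ in the form $x\otimes1$. It depends only on the isomorphism types of $U_1$ and $U_2$, so there are at most $w$ possibilities for it. Also $A\le B\le AE'$. If $A=E$, then the commutant of $B$ meets $E$ in $k$.

Now choose $Y_3$ minimal such that $Y_2\subseteq Y_3\subseteq Y$ and $\gen{Y_3}$ is rigid. For each $y\in Y_3\setminus Y_2$, choose a subalgebra $B_y\ne k,\M$ normalized by $Y_3\setminus\{y\}$. Replacing $B_y$ by its commutant if necessary, assume that $B_y\cap E\ne E$.

Fix $A\ne E$, and let $J_A=\{y\in Y_3\setminus Y_2:B_y\cap E=A\}$. For nonempty $I\subseteq J_A$, the algebra $B_I$ is $H$-invariant, and hence a full matrix algebra. It lies between $A$ and $AE'\ne\M$, and it is not $k$. So $Y_3$ does not normalize it. Degrees of nested matrix algebras divide one another, so chains among the $B_I$, including $B_\emptyset$, have length at most $1+\log(n/w)$. Lemma~\ref{l:span} now gives
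\[
|J_A|\le\bigl(1+\log(n/w)\bigr)^2\le3n/w.
\]
Summing over $A$ gives $|Y_3\setminus Y_2|\le3n$.

\smallskip
\emph{Step 3: the field.}
If an element of $\PGL(V)$ centralizes $Y_3$, then a lift of it generates an invariant commutative subalgebra, so the element is trivial. Thus $C_\Gamma(Y_3)$ embeds in $\Gamma/\PGL(V)=\mathbb Z$. Inside this cyclic group,
\[
C_\Gamma(G)=\bigcap_{y\in Y}C_\Gamma(\gen{Y_3,y}).
\]
So $e(G)$ is the least common multiple of the numbers $e(\gen{Y_3,y})$. As in the treatment of cyclic quotients in \cite{Ha}, choose one $y$ for each prime divisor of $e(G)$, attaining the full power of that prime. This gives $Y_4\supseteq Y_3$ with $|Y_4\setminus Y_3|\le\omega(e(G))$ and $e(\gen{Y_4})=e(G)$.

Every group between $\gen{Y_4}$ and $G$ is rigid and has the same value of $e$. By Lemma~\ref{l:top}, adjoining $O(n)$ further elements of $Y$ gives a generating set of $G$. \qed

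\begin{proof}[Proof of Theorem~\ref{C} for simple groups]
We may assume that $S\in\mathrm{Lie}(p)$. Embed $S$ in $\PGL_n(k)$ by a nontrivial irreducible projective representation of least degree. Then $n\le\max(2r+1,248)$.

Let $B\cong M_a(k)^t$ be an invariant subalgebra. If $t>1$, the permutation module on its $t\le n$ simple components has a nontrivial composition factor of dimension less than $n$. If $t=1$ and $1<a<n$, then $S$ has an irreducible projective representation of degree $a$. Both contradict the choice of $n$, so $S$ is rigid. By (F3), $e(S)$ divides $6f$. Theorem~\ref{t:rigid} gives $m(S)\le\omega(6f)+O(n)\le\omega(f)+O(r)$.
\end{proof}

\section{The contribution of a chief factor}

For $N\trianglelefteq G$, let $\beta(G,N)$ be the largest size of a set $Z\subseteq N$ with the following property: for some $H\le G$ with $HN=G$, the set $Z$ is minimal subject to $\gen{H,Z}=G$. The next lemma, and the use of block systems below, follow the approach of Lucchini \cite{L1,L2}.

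\begin{lemma}\label{l:beta}
We have $m(G)=m(G/N)+\beta(G,N)$ and $\beta(G,N)\le m(N)$.
\end{lemma}

\begin{proof}
Let $Y$ be a minimal generating set of $G$. Choose $X\subseteq Y$ minimal subject to generating $G$ modulo $N$, and put $H=\gen X$. Multiplying the elements of $Y\setminus X$ by elements of $H$ moves them into $N$ and preserves minimality. So $|Y|\le m(G/N)+\beta(G,N)$.

Conversely, let $H$ and $Z$ be as in the definition. Lift a minimal generating set of $G/N$ of size $m(G/N)$ to a set $X\subseteq H$. Then $X\cup(H\cap N)\cup Z$ generates $G$, and every generating subset of it contains $X$ and $Z$. This proves the equality.

Finally, $N$ is generated by $H\cap N$ and the $H$-conjugates of the elements of $Z$. At most $m(N)$ of these generators suffice, so $|Z|\le m(N)$.
\end{proof}

This completes the proof of Theorem~\ref{C}. Indeed, $X/S$ has a normal subgroup of order $O(r)$ with cyclic quotient of order dividing $f$ \cite[Theorem 2.5.12]{GLS}. So $m(X)\le m(S)+m(X/S)\le2\omega(f)+O(r)$.

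If $N$ is an abelian minimal normal subgroup, every proper supplement to $N$ is a complement and a maximal subgroup. So $\beta(G,N)$ is $1$ if $N$ is complemented, and $0$ otherwise. For a non-abelian factor $A=M/K$ of a chief series, write $\beta(A)=\beta(G/K,A)$. Then
\begin{equation}\label{e:sum}
m(G)=a(G)+\sum_A\beta(A).
\end{equation}

\begin{prop}\label{p:weight}
Let $N\cong S^u$ be a non-abelian minimal normal subgroup of $G$, and put $\beta=\beta(G,N)$. Then
\[
\max\{\rho(N)/6,\ \tau(N)\}\le\beta\le m(S)+\tau(N).
\]
\end{prop}

\begin{proof}
Regard $S$ as a factor of $N$, with stabilizer $U$ and homomorphism $\psi\colon U\to\Out(S)$. Overgroups $W$ of $U$ correspond to $G$-invariant partitions of the set of simple factors: $W$ is the stabilizer of the part containing $S$. Intersection of subgroups corresponds to common refinement of partitions.

By Scott's lemma \cite[p.~328]{Sc}, a subgroup $D\le N$ that projects onto every factor is a direct product of full diagonal subgroups over the parts of a partition. The overgroups of $D$ in $N$ correspond to the refinements of that partition, by taking the product of the projections of $D$ to the new parts. Suppose that $N_G(D)N=G$. Then the partition is $G$-invariant and corresponds to some $W\ge U$. For $U\le W'\le W$, let $D(W')$ be the overgroup of $D$ given by the partition of $W'$. It is normalized by $N_G(D)$, and
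\begin{equation}\label{e:diag}
\gen{D(W'),D(W'')}=D(W'\cap W''),\qquad D(W')=N\iff W'=U.
\end{equation}

\smallskip
\emph{The upper bound.}
Let $H$ and $Z$ be as in the definition of $\beta$. Project $H\cap N$ and the $H$-conjugates of the elements of $Z$ to $S$. At most $m(S)$ of the projections are needed to generate $S$. So there is $Z_1\subseteq Z$ with $|Z_1|\le m(S)$ such that, for $H_1=\gen{H,Z_1}$, the group $D=H_1\cap N$ projects onto $S$. By transitivity it projects onto every factor. Let $W$ be the associated overgroup of $U$.

The group $H_1\cap W$ acts on the diagonal factor of $D$ that projects onto $S$. This gives a homomorphism $W/N\cong(H_1\cap W)/D\to\Out(S)$, which extends $\psi$. For $z\in Z\setminus Z_1$, we have $\gen{H_1,z}\cap N=D(W_z)$ for some $W_z$ between $U$ and $W$. If $Z\ne Z_1$, then \eqref{e:diag} and the minimality of $Z$ show that the $W_z$ have intersection $U$, and that no nonempty proper subfamily does. Hence $|Z\setminus Z_1|\le\tau(N)$.

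\smallskip
\emph{A criterion for lower bounds.}
Since $N\not\le\Phi(G)$, we have $\beta\ge1$. We also have the following.
\begin{itemize}
\item[$(*)$] Let $HN=G$, and let $D_1,\dots,D_t$ be nontrivial proper subgroups of $N$ normalized by $H$. If $N$ is generated by elements each lying in all but at most one $D_i$, then $\beta\ge t$.
\end{itemize}
Indeed, take a minimal set $Z$ of these elements with $\gen{H,Z}=G$. No $D_i$ is normal in $G$, so each $D_i$ omits an element of $Z$. Different $D_i$ omit different elements, so $|Z|\ge t$.

\smallskip
\emph{The bound $\beta\ge\tau(N)$.}
Let $W_1,\dots,W_t$ be as in the definition of $\tau$, with $t\ge2$. Let $\hat\psi$ extend $\psi$ to $W=\gen{W_1,\dots,W_t}$. Choose a right transversal $(g_i)$ of $U$ in $W$, and lifts $a_i\in\Aut(S)$ of $\hat\psi(g_i)$. Put
\[
\theta_i(s)=(s^{a_i^{-1}})^{g_i},\qquad \Delta=\Bigl\{\prod_i\theta_i(s):s\in S\Bigr\}.
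\]
If $w\in W$ and $g_iw=xg_j$ with $x\in U$, then $\theta_i(s)^w=\theta_j(s^{a_i^{-1}xa_j})$. The class of $a_i^{-1}xa_j$ in $\Out(S)$ is $\hat\psi(w)$, independently of $i$. So $\Delta^w$ is $N$-conjugate to $\Delta$.

Let $D$ be the product of the conjugates of $\Delta$ under a right transversal of $W$ in $G$. Its $N$-conjugacy class is $G$-invariant, so $N_G(D)N=G$. By \eqref{e:diag}, the groups $D(W_i)$ generate $N$. Apply $(*)$ to their elements, with $H=N_G(D)$ and $D_i=D(\bigcap_{j\ne i}W_j)$. This gives $\beta\ge t$.

\smallskip
\emph{The bound $\beta\ge\rho(N)/6$.}
Call a family $E_1,\dots,E_t$ of nontrivial proper subgroups of $S$ \emph{good} if
\begin{itemize}
\item their common normalizer $R$ in $\Aut(S)$ satisfies $R\Inn(S)=\Aut(S)$, and
\item $S$ is generated by elements each lying in all but at most one $E_i$.
\end{itemize}
A good family gives $\beta\ge t$. To see this, apply $(*)$ with $D_i=E_i^u\le S^u$, taking for $H$ the preimage of $R\wr\Sym(u)$ under $G\to\Aut(S)\wr\Sym(u)$.

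There is nothing to prove if $\rho(N)\le6$. If $S=\Alt(n)$ with $n\ge7$, the stabilizers of the points $3,\dots,n$ form a good family: they are normalized by $(1\,2)$, and the cycles $(1\,2\,i)$ generate $S$. So $\beta\ge n-2$.

Let $S$ be of Lie type of rank $r$ over $\F_{p^f}$. We use parabolic and subfield subgroups, as Harper \cite{Ha} does for $m(S)$. The normalizer in $\Aut(S)$ of a Borel subgroup $B$ supplements $\Inn(S)$. It has at least $r/2$ orbits on the nodes of the diagram of the $BN$-pair. For each orbit, take the parabolic subgroup containing $B$ obtained by deleting that orbit. The minimal parabolic subgroups properly containing $B$ generate $S$, so this family is good. Hence $\beta\ge r/2$.

Let $j$ be the largest divisor of $f$ all of whose prime factors exceed $r+2$. Then $\omega(j)\ge\omega(f)-r-1$. It suffices to prove that $\beta\ge\omega(j)$, since then $r+\omega(f)\le2r+1+\beta\le6\beta$. We may assume that $j>1$.

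Write $S=O^{p'}(\mathbf G_\sigma)$, with $\mathbf G$ adjoint and $\sigma$ a standard Steinberg endomorphism. As $j$ is prime to $6$, we have $\sigma=\sigma_0^j$ for a standard endomorphism $\sigma_0$ of the same type. For $i\mid j$, put $S_i=O^{p'}(\mathbf G_{\sigma_0^i})$. We show that the groups $S_{j/l}$, for the primes $l\mid j$, form a good family.

Let $Z$ now denote the centre of the simply connected cover of $\mathbf G$, written additively. Then $|Z|\le r+1$, so $j$ is prime to $|Z|$ and to $|\Aut Z|$. Writing $\hat x$ for a lift of $x$, the map $x\mapsto\hat x^{-1}\sigma(\hat x)$ induces an isomorphism $\mathbf G_\sigma/S\cong Z/(\sigma-1)Z$. By the Lang--Steinberg theorem, each $z\in Z$ equals $\hat x^{-1}\sigma_0(\hat x)$ for some $x\in\mathbf G_{\sigma_0}$. This $x$ maps to the class of $(1+\sigma_0+\dots+\sigma_0^{j-1})z$. Since $\sigma_0$ acts on $Z$ as a power of $\sigma$, that is the class of $jz$. Hence $\mathbf G_\sigma=S\,\mathbf G_{\sigma_0}$.

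By \cite[Theorem 2.5.1]{GLS}, $\Aut(S)$ is generated by $\mathbf G_\sigma$ and the standard field and graph automorphisms. These automorphisms commute with $\sigma_0$. Together with $\mathbf G_{\sigma_0}$, they normalize every $S_i$. This proves the first condition.

For the second, it suffices to show that the $S_i$ generate $S$ as $i$ runs over the maximal prime-power divisors of $j$. Let $J$ be the subgroup they generate, and let $X$ be the root group of a simple root of the $BN$-pair, or of its negative. We use the description of root groups in \cite[\S2.4]{GLS}. The quotient $X/\Phi(X)$ is the additive group of a field $F$, and $X\cap S_i$ maps onto the subfield $F_i$ with $[F:F_i]=j/i$. The standard torus of $S_i$ acts as multiplication by a subgroup of index at most $3$ in $F_i^\times$. (These are statements about the rank one groups $\SL_2$, $\mathrm{SU}_3$, ${}^2B_2$ and ${}^2G_2$.)

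As $|F_i|\ge32$, such a subgroup lies in no proper subfield, so it spans $F_i$ additively. The image of $J\cap X$ in $F$ is therefore a nonzero additive subgroup invariant under multiplication by each $F_i$. These subfields generate $F$, so the image is $F$, and $X\le J$. The groups $X$ generate $S$, so $J=S$.
\end{proof}

Now $m(S)=O(\rho(A))$ for a chief factor $A$ with simple factor $S$, by Theorem~\ref{C} and the bound $m(\Alt(n))\le\ell(\Sym(n))$. Hence every non-abelian chief factor satisfies
\begin{equation}\label{e:weight}
\tfrac17\bigl(\rho(A)+\tau(A)\bigr)\le\beta(A)=O\bigl(\rho(A)+\tau(A)\bigr).
\end{equation}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{s:gap}

We use the theory of crown-based powers of Dalla Volta and Lucchini \cite{DL}, in the form given in \cite[\S2]{LS}. Let $L$ have trivial Frattini subgroup and a unique minimal normal subgroup $A$. Put
\[
L_\delta=\{(x_1,\dots,x_\delta)\in L^\delta:x_1A=\dots=x_\delta A\}.
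\]
Every nontrivial finite group $G$ has a quotient $L_\delta$ with $d(L_\delta)=d(G)>d(L/A)$. Writing $d=d(G)$, we may choose it so that the following hold.
\begin{enumerate}
\item[(i)] If $A$ is non-abelian and $d\ge3$, then $\delta>|A|^{d-2}/(2\log|A|)$.
\item[(ii)] If $A$ is abelian, then $L=A\rtimes H$ with $H$ faithful and irreducible on $A$. If $H=1$, then $d=\delta$. Otherwise $d=\lfloor(\delta+t-1)/s\rfloor+2$, where $s$ and $t$ are the dimensions of $A$ and $H^1(H,A)$ over $\End_H(A)$. Moreover $t<s$, by \cite{AG}.
\end{enumerate}
The group $L_\delta$ is metabelian exactly when $A$ and $H$ are abelian, that is, when it is scalar. In that case $s=1$ and $t=0$. Applied to $G/G''$, this gives the description of $d(G/G'')$ in the introduction.

\begin{proof}[Proof of Theorem~\ref{B}]
Write $d=d(G)$ and $m=m(G)$. We claim that
\begin{equation}\label{e:claim}
d>d(G/G'')\quad\Longrightarrow\quad d\ge2\ \text{ and }\ m\ge2d-1.
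\end{equation}
Assume the hypothesis. Then $G$ is not cyclic, so $d\ge2$. If $m=d$, then $G''\le\Phi(G)$ by \cite{AK}, which contradicts the hypothesis. This settles the case $d=2$. Let $d\ge3$, and take $L_\delta$ as above.

If $A$ is non-abelian, then \eqref{e:sum} and (i) give $m\ge\delta>5\cdot60^{d-3}\ge2d-1$.

If $A$ is abelian, then $H$ is non-abelian, since $L_\delta$ is not metabelian. So $s\ge2$. By \eqref{e:sum} and (ii),
\[
m\ge m(L_\delta)=\delta+m(H),\qquad \delta\ge s(d-2)+1-t.
\]
If $t=0$, then $\delta\ge2d-3$ and $m(H)\ge2$. If $t>0$, then $\delta\ge s(d-3)+2\ge2d-4$. In this case $H$ is insoluble, because $H^1$ vanishes on faithful irreducible modules of soluble groups. So $m(H)\ge3$ by \cite{AK}. In both cases $m\ge2d-1$, which proves \eqref{e:claim}.

If $m-d=c$ and $d\ge c+2$, then $m\le2d-2$, so $d=d(G/G'')$. The socle of the corresponding scalar quotient contains at least $d-1$ complemented chief factors. By \eqref{e:sum}, $G$ has at most $d+c$ non-Frattini chief factors in all. This proves the first assertions.

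The displayed inequalities are immediate if $d=d(G/G'')$. Otherwise \eqref{e:claim} gives $m\ge3$ and $m-d\ge(m-1)/2\ge m/3$, and they again follow.

The group $\Alt(5)$ has $m=3$, $d=2$ and $G=G''$. It attains the constant $\frac13$, and shows that the threshold is sharp for $c=1$. For $c\ge2$, the group $G=(\F_2^2)^{2c-1}\rtimes\GL_2(2)$ has $d(G)=c+1$, $m(G)=2c+1$ and $d(G/G'')=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By \eqref{e:sum},
\[
m(G)-d(G/G'')=\bigl(a(G)-d(G/G'')\bigr)+\sum_A\beta(A).
\]
The bracket is non-negative, since $a(G)\ge a(G/G'')=m(G/G'')\ge d(G/G'')$. By \eqref{e:weight}, the right side is at least $\kappa(G)/7$ and is $O(\kappa(G))$. Now apply Theorem~\ref{B}.
\end{proof}

\section{Proof of Theorem \ref{D}}

Let $N$ be a minimal normal subgroup of $G$. For a Sylow $p$-subgroup $P$ of $G$, put
\[
\Delta_p=d(P)-d(PN/N)=\dim_{\F_p}(P\cap N)\Phi(P)/\Phi(P),\qquad \Delta=\sum_p\Delta_p.
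\]
By Lemma~\ref{l:beta} and induction, it suffices to show that $\beta(G,N)=O(\Delta)$. If $N$ is an abelian $p$-group and $\beta(G,N)=1$, then $N$ is complemented in $P$, so $\Delta_p\ge1$. So let $N\cong S^u$ be non-abelian. By \eqref{e:weight}, we must show that $\tau(N)$ and $\rho(N)$ are $O(\Delta)$.

For $p$ dividing $|S|$, let $o_p$ be the number of orbits of $P$ on the simple factors. As in \cite{LMS}, we use Tate's theorem \cite[IV.4.7]{Hu}: a normal subgroup $M$ with $P\cap M\le\Phi(P)$ is $p$-nilpotent. In the group $PN$, factor out the products over the $P$-orbits one at a time. None of these products is $p$-nilpotent, so each step lowers the number of generators of the Sylow subgroup. Hence $\Delta_p\ge o_p\ge1$.

Let $W_1,\dots,W_t$ realize $t=\tau(N)$. The chain $W_1>W_1\cap W_2>\dots>U$ gives $t$ successively finer block systems. At each refinement, the number of $P$-orbits on blocks does not decrease, and it increases unless the index is a power of $p$. Taking an odd prime divisor $p$ of $|S|$, we get $\Delta\ge o_2+o_p\ge t+1$.

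Suppose that $S$ is of Lie type of rank $r$ over $\F_{p^f}$. Its simply connected version has the same prime divisors as $S$, and has order divisible by $p^f-1$. If $S$ is classical, this order is also divisible by $p^{2fi}-1$ for $1\le i\le r/2$. By Zsigmondy's theorem, $|S|$ has at least $\max(\omega(f),r/2)-O(1)$ prime divisors. Each contributes at least $1$ to $\Delta$, so $\rho(N)=O(\Delta)$.

Suppose that $S=\Alt(n)$ with $n\ge7$, and let $p$ be a prime with $\sqrt n<p\le n$. Then $Q=P\cap S$ is elementary abelian of rank $\lfloor n/p\rfloor$. As $p$ is odd, the action on $S$ gives a homomorphism $N_P(S)\to Q$. It is the identity on $Q$, and it is trivial on the intersections of $P$ with the other simple factors. The associated transfer $P\to Q$ is therefore the identity on $Q$. Hence $\Delta_p\ge\lfloor n/p\rfloor$, and
\[
\Delta\ge\frac n2\sum_{\sqrt n<p\le n}\frac1p .
\]
By Mertens' theorem the sum tends to $\ln2$, so $n=O(\Delta)$. In all remaining cases $\rho(N)$ is bounded. \qed

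\end{document}
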